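\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Cay{{\mathrm{Cay}}}
\def\dev{{\mathrm{dev}}}

\title{Lifting Strongly Regular Cayley Graphs and Skew Hadamard Difference Sets to Every Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every strongly regular Cayley graph on the additive group of $\F_q$ lifts to a strongly regular Cayley graph on $\F_q^n$ of the same edge density, for every odd $n$. The cyclotomic constructions of Feng, Momihara and Xiang, and their later extensions, obtain such parameters only for special graphs and special degrees $n$. For each of the eleven sporadic examples of Schmidt and White, we determine exactly the degrees in which its family exists. The lifting also applies to skew Hadamard difference sets, and it gives at least $2^{(1/2-o(1))\sqrt{v/p}}$ inequivalent ones in the elementary abelian group of order $v=p^n$, for $p\equiv 3\pmod 4$ and odd $n\ge3$. No Gauss sum has to be evaluated.
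\end{abstract}

\section{Introduction}

Standard facts on strongly regular graphs and difference sets will be used freely. They can be found in \cite{BH,BJL}, and those on partial difference sets in \cite{Ma}.

Let $G$ be a finite abelian group and $D\subseteq G\setminus\{0\}$. The Cayley digraph $\Cay(G,D)$ has an arc from $x$ to $y$ when $y-x\in D$. If $D=-D$ and this graph is strongly regular, then $D$ is called a {\it partial difference set}. Complete and edgeless graphs are excluded. Imprimitive ones, for which the graph or its complement is disconnected, are allowed. A difference set $D$ is {\it skew Hadamard} if $D$, $-D$ and $\{0\}$ partition $G$.

Most known partial difference sets have Latin square or negative Latin square type. Among the exceptions are the generalized Denniston families \cite{LDHJP} and some examples from cyclotomy. Let $q=p^f$, let $N$ divide $(q-1)/(p-1)$, and let $C_0$ be the subgroup of index $N$ in $\F_q^\ast$. Schmidt and White \cite{SW} list eleven sporadic triples $(p,N,f)$ for which $C_0$ is a partial difference set; see Table~\ref{tab:seeds}. Building on \cite{FX1,FX2}, Feng, Momihara and Xiang used index $2$ Gauss sums to obtain the following infinite families.

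\begin{theorem}[\cite{FMX}]\label{thm:FMX}
\begin{itemize}
\item[(i)] Let $(p,N,f)$ be $(2,15,4)$, $(3,35,12)$ or $(3,323,144)$, and let $n$ be a product of powers of the two prime factors of $N$. Then a union of cyclotomic classes of order $nN$ in $\F_{p^{fn}}$ is a partial difference set of size $(p^{fn}-1)/N$.
\item[(ii)] If $n$ is a power of $107$, then a union of cyclotomic classes of order $214n$ in $\F_{3^{53n}}$ is a skew Hadamard difference set.
\end{itemize}
\end{theorem}

Ge, Xiang and Yuan \cite{GXY} found further families from index $4$ Gauss sums. Momihara \cite{Mo13} then removed the restriction to small index by using relative Gauss sums. He extended ten of the eleven sporadic examples, and several subfield examples, to infinite families; see also the survey \cite{MWX}. All of these families of graphs have three limitations. The initial graph is cyclotomic. Every prime factor of the degree $n$ divides $N$. Finally, the index of $\langle p\rangle$ must be the same modulo $N$ and modulo $nN$, which rules out the example $(3,11,5)$ coming from the ternary Golay code.

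The aim of this paper is to remove all three limitations.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and $n=2m+1\ge3$. There is an explicit map $F\colon\F_q^n\setminus\{0\}\to\F_q^\ast$ such that the following hold for $D\subseteq\F_q^\ast$ and $E=F^{-1}(D)$.
\begin{itemize}
\item[(i)] If $\Cay(\F_q,D)$ is strongly regular with valency $k$ and restricted eigenvalues $r>s$, then $\Cay(\F_q^n,E)$ is a primitive strongly regular graph with valency and restricted eigenvalues
\[
k'=k\,\frac{q^n-1}{q-1},\qquad r'=q^mr+k\,\frac{q^m-1}{q-1},\qquad s'=q^ms+k\,\frac{q^m-1}{q-1}.
\]
\item[(ii)] If $D$ is a skew Hadamard difference set, then so is $E$.
\end{itemize}
Moreover, for fixed $q$ and $D$ as in (i) or (ii), varying $F$ gives at least $2^{(q^m-1)/2-O(m^3)}$ pairwise non-isomorphic graphs or designs, respectively.
\end{theorem}

Every elementary abelian group is the additive group of a field, so (i) applies to every partial difference set in such a group. It gives the parameters in Theorem~\ref{thm:FMX}~(i) for all odd $n$, and it does the same for all eleven sporadic examples. Corollary~\ref{cor:iff} shows that no other degree is possible in these cases. We do not claim that our sets are unions of cyclotomic classes of order $nN$: we recover and extend the parameters of the earlier graphs, not the individual graphs.

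For skew Hadamard difference sets, existence in these groups is classical and a recursive construction was given by Momihara \cite{Mo20}, so the point here is their number. The best lower bound known to us is that of Muzychuk \cite{Mu}, who found at least $2^{q+1}/q^4$ non-isomorphic designs in groups of order $v=q^3$. Corollary~\ref{cor:shds} applies to every odd rank $n\ge3$, and for fixed $p$ it raises the exponent from order $v^{1/3}$ to order $v^{1/2}$.

Several ingredients have earlier sources. The partition in Lemma~\ref{lem:cells} is the pattern behind Turyn's construction of conference matrices of order $v^n+1$ from one of order $v+1$ \cite{Tu}. We believe that de Launey \cite{dLa} used the same device for generalized conference matrices. That pattern and the recursion in \cite{Mo20} are the closest precedents for our map. What we add is the observation that an alternating product on Turyn's cells multiplies all Gauss sums of $\F_q$ by the same factor $q^m$, so that sets of any density can be lifted. The use of a chain ring in Section~\ref{sec:many} is in the spirit of Leung and Ma \cite{LM}, and Lemma~\ref{lem:iso} uses Babai's method of distinguishing sets \cite{Ba}.

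Section 2 introduces lifting maps, Section 3 constructs and counts them, and Section 4 draws a consequence for association schemes.

\section{Gauss sums and lifting maps}

Let $q\ge3$ be a power of the prime $p$, and let $\psi$ be the canonical additive character of $\F_q$. For a multiplicative character $\chi$, put $G(\chi)=\sum_{x\in\F_q^\ast}\chi(x)\psi(x)$. Nontrivial multiplicative characters are given the value $0$ at $0$. We need only two properties of Gauss sums \cite[Chapter 5]{LN}. For $\chi$ nontrivial and $a\in\F_q$,
\begin{equation}\label{eq:gauss}
\sum_{x\in\F_q^\ast}\chi(x)\psi(ax)=G(\chi)\chi^{-1}(a),\qquad G(\chi)G(\chi^{-1})=\chi(-1)q.
\end{equation}

From now on $n=2m+1\ge3$ and $V=\F_q^n$. The characters of $V$ are $\psi_y(x)=\psi(x\cdot y)$, $y\in V$, where $x\cdot y=\sum_i x_iy_i$. The value of a character on a set means the sum of its values on the elements.

We call $F\colon V\setminus\{0\}\to\F_q^\ast$ a {\it lifting map} if
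\begin{itemize}
\item[(L1)] $F(cx)=cF(x)$ for all $c\in\F_q^\ast$ and $x\ne0$;
\item[(L2)] there is a map $F^\ast\colon V\setminus\{0\}\to\F_q^\ast$ such that, for all nontrivial $\chi$ and all $y\ne0$,
\[
\sum_{x\ne0}\chi(F(x))\psi_y(x)=q^mG(\chi)\chi^{-1}(F^\ast(y)).
\]
\end{itemize}
Replacing $x$ by $c^{-1}x$ in (L2) shows that $F^\ast(cy)=cF^\ast(y)$. Hence each of $F$ and $F^\ast$ takes every value in $\F_q^\ast$ exactly $(q^n-1)/(q-1)$ times.

\begin{lemma}\label{lem:transfer}
Let $F$ be a lifting map, $D\subseteq\F_q^\ast$, $\rho=|D|/(q-1)$ and $E=F^{-1}(D)$. Then $|E|=\rho(q^n-1)$, and for every $y\ne0$,
\begin{equation}\label{eq:transfer}
\psi_y(E)+\rho=q^m\bigl(\psi(F^\ast(y)D)+\rho\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The size of $E$ follows from the size of the fibres of $F$. Expand the indicator function of $D$ on $\F_q^\ast$ as $\rho+\sum_{\chi\ne1}c_\chi\chi$. By \eqref{eq:gauss} and (L2), for $a\ne0$ and $y\ne0$,
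\begin{align*}
\psi(aD)&=-\rho+\sum_{\chi\ne1}c_\chi G(\chi)\chi^{-1}(a),\\
\psi_y(E)&=-\rho+q^m\sum_{\chi\ne1}c_\chi G(\chi)\chi^{-1}(F^\ast(y)).
\end{align*}
Take $a=F^\ast(y)$.
\end{proof}

\section{Constructions of strongly regular Cayley graphs and skew Hadamard difference sets}

We use the usual character criteria (see \cite{BH,Ma}).

\begin{lemma}\label{lem:crit}
Let $G$ be an abelian group of order $v$, and let $D$ be a nonempty proper subset of $G\setminus\{0\}$ of size $k$.
\begin{itemize}
\item[(i)] If $D=-D$, then $\Cay(G,D)$ is strongly regular if and only if the nontrivial characters take exactly two values $r>s$ on $D$. These are its restricted eigenvalues, and its remaining parameters are $\mu=k+rs$ and $\lambda=\mu+r+s$.
\item[(ii)] If $D$, $-D$ and $\{0\}$ partition $G$, then $D$ is a difference set if and only if every nontrivial character takes a value $(-1\pm\sqrt{-v})/2$ on $D$.
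\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:any}
Every lifting map has properties (i) and (ii) of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
By (L1), $-E=F^{-1}(-D)$.

In case (i) we therefore have $E=-E$. Since $F^\ast$ is onto, \eqref{eq:transfer} shows that $\psi_y(E)$, $y\ne0$, takes exactly the two values $r'$ and $s'$. So the graph is strongly regular. It is connected, because
\[
r'+\rho\le q^m(k+\rho)=q^{m+1}\rho<q^n\rho=k'+\rho.
\]
Its complement arises in the same way from $\F_q^\ast\setminus D$, and so is connected too.

In case (ii) the sets $E$, $-E$ and $\{0\}$ partition $V$. Here $\rho=1/2$, and \eqref{eq:transfer} gives $\psi_y(E)+\frac12=\pm\frac12q^m\sqrt{-q}=\pm\frac12\sqrt{-q^n}$.
\end{proof}

\subsection{Strongly regular graphs from a lifting map of odd degree}\label{sec:explicit}

Arrange the coordinate positions $1,\ldots,n$ in a cycle, so that they are added modulo $n$. Call a set $T$ of positions {\it sparse} if $T\cap(T+1)=\emptyset$. For sparse $T$, let $U(T)$ be the set of positions outside $T\cup(T+1)$. Its size $n-2|T|$ is odd, so it is not empty. Define
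\begin{align*}
X_T&=\{x\in V : x_i=0\text{ for }i\in T,\ \ x_i\ne0\text{ for }i\in U(T)\},\\
Y_T&=\{y\in V : y_i=0\text{ for }i\in T+1,\ \ y_i\ne0\text{ for }i\in U(T)\}.
\end{align*}

\begin{lemma}\label{lem:cells}
As $T$ runs over the sparse sets, the sets $X_T$ partition $V\setminus\{0\}$, and so do the sets $Y_T$.
\end{lemma}
\begin{proof}
No $X_T$ contains $0$. A set $T$ is sparse and satisfies $x\in X_T$ precisely when, for every position $i$,
\begin{equation}\label{eq:rule}
i\in T\iff x_i=0\ \text{ and }\ i-1\notin T.
\end{equation}
Suppose that $x_j\ne0$. For $i=j$, condition \eqref{eq:rule} says just that $j\notin T$. The other conditions then decide, one after another, whether $j+1,j+2,\ldots,j+n-1$ belong to $T$. So there is exactly one such $T$. Reversing the orientation of the cycle gives the statement for the $Y_T$.
\end{proof}

Write $U(T)=\{i_1,\ldots,i_{2l+1}\}$ with $1\le i_1<\cdots<i_{2l+1}\le n$, so that $l=m-|T|$. For $x\in X_T$ and $y\in Y_T$, define
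\begin{equation}\label{eq:F}
F(x)=\frac{x_{i_1}x_{i_3}\cdots x_{i_{2l+1}}}{x_{i_2}x_{i_4}\cdots x_{i_{2l}}},\qquad
F^\ast(y)=(-1)^l\,\frac{y_{i_1}y_{i_3}\cdots y_{i_{2l+1}}}{y_{i_2}y_{i_4}\cdots y_{i_{2l}}}.
\end{equation}
For instance, when $n=3$ and $a,b,c\ne0$, we have
\[
F(a,b,c)=ac/b,\qquad F(a,0,\ast)=a,\qquad F(\ast,b,0)=b,\qquad F(0,\ast,c)=c,
\]
where $\ast$ stands for any element of $\F_q$.

\begin{theorem}\label{thm:F}
The map $F$ in \eqref{eq:F} is a lifting map. More precisely, for $T$ sparse, $\chi$ nontrivial and $y\in V$,
\begin{equation}\label{eq:cell}
\sum_{x\in X_T}\chi(F(x))\psi_y(x)=
\begin{cases}q^mG(\chi)\chi^{-1}(F^\ast(y))&\text{if }y\in Y_T,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Each $X_T$ is invariant under $\F_q^\ast$, and $F$ has degree $1$ on it. This gives (L1).

The sum in \eqref{eq:cell} is a product with one factor for each position $i$.
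\begin{itemize}
\item If $i\in T$, the factor is $1$.
\item If $i\in T+1$, the factor is $q$ when $y_i=0$, and $0$ otherwise.
\item If $i=i_h$ with $h$ odd, the factor is $G(\chi)\chi^{-1}(y_i)$.
\item If $i=i_h$ with $h$ even, the factor is $G(\chi^{-1})\chi(y_i)$.
\end{itemize}
The product is thus zero unless $y\in Y_T$. For $y\in Y_T$ it equals
\[
q^{|T|}\,G(\chi)\bigl(G(\chi)G(\chi^{-1})\bigr)^l\chi^{-1}\bigl((-1)^lF^\ast(y)\bigr)
=q^{|T|+l}G(\chi)\chi^{-1}(F^\ast(y))
\]
by \eqref{eq:gauss}. As $|T|+l=m$, this proves \eqref{eq:cell}. Summing over $T$ and using Lemma~\ref{lem:cells} gives (L2).
\end{proof}

Together with Lemma~\ref{lem:any}, this proves parts (i) and (ii) of Theorem~\ref{thm:main}.

We now apply it to the triples in Table~\ref{tab:seeds}. In each of them $f$ is the order of $p$ modulo $N$, and the subgroup $C_0$ of index $N$ in $\F_{p^f}^\ast$ is a partial difference set. This is trivial in the first column, where $C_0=\{1\}$. The other eleven columns are the examples of \cite{SW}.

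\begin{table}[ht]
\caption{Initial examples. The numbers $u$ and $j$ satisfy $u(N-u)=(N-1)p^j$.}\label{tab:seeds}
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
p&2&3&5&3&7&11&17&3&5&41&3&5\\ \hline
N&15&11&19&35&37&43&67&107&133&163&323&499\\ \hline
f&4&5&9&12&9&7&33&53&18&81&144&249\\ \hline\hline
u&7&5&9&17&9&21&33&53&33&81&161&249\\ \hline
j&2&1&1&2&1&1&1&3&2&1&4&3\\ \hline
\end{array}
\]
\end{table}

\begin{corollary}\label{cor:iff}
Let $(p,N,f)$ be a triple from Table~\ref{tab:seeds}, and let $v=p^d$. The following are equivalent.
\begin{itemize}
\item[(a)] Some abelian group of order $v$ contains a partial difference set of size $(v-1)/N$ that has neither Latin square nor negative Latin square type.
\item[(b)] The integer $d$ is an odd multiple of $f$.
\end{itemize}
When they hold, the group can be taken to be elementary abelian.
\end{corollary}
\begin{proof}
Consider any partial difference set of size $k=(v-1)/N$ in an abelian group of order $v$. Since $N>2$, its restricted eigenvalues $r>s$ are integers, and $\Delta=r-s$ divides $v$ (see \cite{Ma}). Its values $\theta$ under the nontrivial characters have mean $-1/N$ and mean square $(v-k)/N$. Averaging the equation $(\theta-r)(\theta-s)=0$ shows that the positive integers $x=Nr+1$ and $y=-Ns-1$ satisfy
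\[
xy=(N-1)v,\qquad x+y=N\Delta.
\]
Let $p^c$ be the largest power of $p$ dividing both $x$ and $y$. It divides $\Delta$. If $p^c<\Delta$, then $x/p^c$ and $y/p^c$ are both prime to $p$. Their product then divides $N-1$, so their sum is at most $N$, whereas it equals $N\Delta/p^c$. Hence $p^c=\Delta$. Writing $x=u\Delta$, we get
\begin{equation}\label{eq:u}
u(N-u)=(N-1)p^j,\qquad p^j=v/\Delta^2,\qquad u\Delta\equiv1\pmod N.
\end{equation}
Here $j\ge0$, since $u(N-u)\ge N-1$.

If $j=0$, then $u=1$ or $u=N-1$, and correspondingly $k=r(\Delta+1)$ or $k=-s(\Delta-1)$. These are the negative Latin square and Latin square types. Conversely, both types have $v=\Delta^2$. So the condition in (a) is that $j>0$.

We need two finite checks on Table~\ref{tab:seeds}. First, in each column $N^2-4(N-1)p^j$ is a perfect square for exactly one $j\ge1$. (It is negative for all $j\geq5$.) So the listed solution is the only one with $j>0$, up to replacing $u$ by $N-u$. Second, in the four columns with $f$ even,
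\begin{equation}\label{eq:half}
p^{f/2}\not\equiv\pm1\pmod N.
\end{equation}

Let $u_0,j_0,\Delta_0$ be the values for $C_0$. If $j_0=0$, then $f$ is even and \eqref{eq:u} gives $p^{f/2}=\Delta_0\equiv\pm1\pmod N$, contrary to \eqref{eq:half}. So $j_0>0$. Lifting does not change $v/\Delta^2$, and therefore (b) implies (a).

Now assume (a). Since $N$ divides $p^d-1$, we have $d=fn$ for some $n$. By the first check, $j=j_0$ and $u\equiv\pm u_0\pmod N$. Hence $f(n-1)$ is even, $\Delta=p^{f(n-1)/2}\Delta_0$, and $p^{f(n-1)/2}\equiv\pm1\pmod N$ by \eqref{eq:u}. If $n$ were even, then $f$ would be even and this would contradict \eqref{eq:half}.
\end{proof}

Even imprimitive initial graphs give interesting lifts. Let $D$ be the set of nonzero elements of an additive subgroup of order $p^a$ in $\F_q$. Then $k=r=p^a-1$ and $s=-1$, and Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:sub}
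Let $q=p^f$, $0<a<f$ and $n=2m+1\ge3$. There is a primitive strongly regular Cayley graph on $\F_q^n$ with valency $(p^a-1)(q^n-1)/(q-1)$ and restricted eigenvalues
\[
(p^a-1)\frac{q^{m+1}-1}{q-1}\qquad\text{and}\qquad(p^a-1)\frac{q^m-1}{q-1}-q^m.
\]
It has neither Latin square nor negative Latin square type when $f\ne2a$. In particular, there is a strongly regular graph with parameters $(q^3,q^2+q+1,q+4,q+2)$ for every $q=2^f\ge4$.
\end{corollary}

\begin{example}
Table~\ref{tab:ex} lists some lifts. The first row has the parameters of a graph of de Lange \cite{dL}, which is also covered by Theorem~\ref{thm:FMX}. The other three parameter sets are new as far as we know. The second belongs to the same family as the first, in a degree that Theorem~\ref{thm:FMX} does not reach. The last starts from the graph with parameters $(243,22,1,2)$ of the ternary Golay code, which is the case left out in \cite{Mo13}.
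\begin{table}[ht]
\caption{Some strongly regular graphs obtained from Theorem~\ref{thm:main}.}\label{tab:ex}
\[
\begin{array}{|c|c|c||c|c|c|c|c|c|}
\hline
q&|D|&n&v&k'&\lambda&\mu&r'&s'\\ \hline\hline
16&1&3&2^{12}&273&20&18&17&-15\\ \hline
16&1&7&2^{28}&17895697&1193556&1193010&4369&-3823\\ \hline
32&1&3&2^{15}&1057&36&34&33&-31\\ \hline
243&22&3&3^{15}&1304446&118405&118604&994&-1193\\ \hline
\end{array}
\]
\end{table}
\end{example}

\subsection{Non-isomorphic graphs and skew Hadamard difference sets from a chain ring}\label{sec:many}

We now alter $F$ on part of its domain. Let $X^\circ$ and $Y^\circ$ be the unions of the sets $X_T$ and $Y_T$, respectively, over all sparse $T$ with $n\in U(T)$. By \eqref{eq:rule}, $x\in X^\circ$ if and only if $x_n\ne0$ and the sequence $x_1,\ldots,x_{2m}$ ends in a maximal run of zeros of even length, possibly $0$. In the same way, $y\in Y^\circ$ if and only if $y_n\ne0$ and $y_1,\ldots,y_{2m}$ begins with a maximal run of zeros of even length.

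Let $R=\F_q[t]/(t^m)$, and let $\tau\colon R\to\F_q$ be the coefficient of $t^{m-1}$. To $x,y\in V$ we attach the elements
\[
\alpha=\sum_{i=1}^mx_{2i-1}t^{m-i},\quad\beta=\sum_{i=1}^mx_{2i}t^{m-i},\qquad
\alpha'=\sum_{i=1}^my_{2i-1}t^{i-1},\quad\beta'=\sum_{i=1}^my_{2i}t^{i-1}
\]
of $R$. Then $x\cdot y=x_ny_n+\tau(\alpha\alpha'+\beta\beta')$. Comparing the powers of $t$ that divide these elements, we find
\[
X^\circ=\{x : x_n\ne0,\ \alpha\in\beta R\},\qquad Y^\circ=\{y : y_n\ne0,\ \beta'\in\alpha'R\}.
\]

A {\it ball} is a coset of one of the ideals $t^iR$, $0\le i\le m$. There are $(q^m-1)/(q-1)$ balls with more than one element, and each of them is the disjoint union of $q$ balls of the next smaller size, its {\it children}. A {\it labelling} is a function $g$ from balls to $\F_q^\ast$ with $g(R)=1$ and with the following property: on the children of a ball $B$, the label $g(B)$ occurs twice and every other element of $\F_q^\ast$ occurs once. By induction on the size of $B$,
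\begin{equation}\label{eq:ball}
\sum_{a\in B}\chi(g(\{a\}))=\chi(g(B))
\end{equation}
for every ball $B$ and every nontrivial $\chi$.

For $x\in X^\circ$ and $y\in Y^\circ$, the sets
\[
B(x)=\{a\in R : a\beta=\alpha\},\qquad B^\ast(y)=\{a\in R : a\alpha'+\beta'=0\}
\]
are balls, being cosets of annihilators. Define
\[
F_g(x)=x_n\,g(B(x))\quad(x\in X^\circ),\qquad F_g^\ast(y)=y_n\,g(B^\ast(y))^{-1}\quad(y\in Y^\circ),
\]
and let $F_g$ and $F_g^\ast$ agree with $F$ and $F^\ast$ elsewhere.

\begin{theorem}\label{thm:Fg}
For every labelling $g$, the map $F_g$ is a lifting map. Let $D$ be a nonempty proper subset of $\F_q^\ast$, and suppose that its stabilizer $K=\{c\in\F_q^\ast : cD=D\}$ has order $e$ and index $N$. Then the number of distinct sets $F_g^{-1}(D)$ is at least
\[
\left(\frac{q!}{(e+1)!\,(e!)^{N-1}}\right)^{(q^m-1)/(q-1)}\ \ge\ 2^{(q^m-1)/2}.
\]
\end{theorem}
\begin{proof}
Condition (L1) holds because $B(cx)=B(x)$. Let $\chi$ be nontrivial. We use \eqref{eq:ball}, exchange the order of summation, and note that the pairing $\tau(ab)$ on $R$ is nondegenerate. This gives
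\begin{align*}
\sum_{x\in X^\circ}\chi(F_g(x))\psi_y(x)
&=\sum_{x_n\ne0}\chi(x_n)\psi(x_ny_n)\sum_{a\in R}\chi(g(\{a\}))\sum_{\beta\in R}\psi\bigl(\tau(\beta(a\alpha'+\beta'))\bigr)\\
&=q^mG(\chi)\chi^{-1}(y_n)\sum_{a\,:\,a\alpha'+\beta'=0}\chi(g(\{a\})).
\end{align*}
The last expression is zero if $y\notin Y^\circ$. If $y\in Y^\circ$, it equals $q^mG(\chi)\chi^{-1}(F_g^\ast(y))$, again by \eqref{eq:ball}. Adding \eqref{eq:cell} for all $T$ with $n\notin U(T)$ proves (L2).

Every ball $B=a+t^iR$ has the form $B(x)$: take $\beta=t^{m-i}$ and $\alpha=a\beta$. Letting $x_n$ vary, we see that $F_g^{-1}(D)$ determines the set $g(B)^{-1}D$, and hence the coset $g(B)K$. Now choose the labels from the largest ball downwards. On the children of $B$ we can realize any arrangement of cosets in which $g(B)K$ occurs $e+1$ times and each other coset occurs $e$ times. There are $q!/((e+1)!\,(e!)^{N-1})$ such arrangements, which gives the first bound.

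Concatenating $e$ orderings of the $N$ cosets and appending $g(B)K$ gives $(N!)^e$ of these arrangements. Since $N\ge2$, we have $(N!)^e\ge2^{Ne/2}=2^{(q-1)/2}$.
\end{proof}

To pass from sets to isomorphism classes, let $\dev(E)$ denote the set system formed by the translates of $E$. Two sets have isomorphic set systems if their Cayley digraphs are isomorphic, or if they are equivalent as difference sets.

\begin{lemma}\label{lem:iso}
Let $G$ be elementary abelian of order $v=p^d$. Let $E\subseteq G$ and $\varepsilon>0$ be such that $|E\triangle(E+w)|\ge\varepsilon v$ for all $w\ne0$, and put $b=\lceil2\varepsilon^{-1}\ln v\rceil$. Then at most $v^{bd+1}$ subsets $E'$ of $G$ satisfy $\dev(E')\cong\dev(E)$.
\end{lemma}
\begin{proof}
A uniformly random translate of $E$ contains exactly one of two given points with probability at least $\varepsilon$. As $\binom v2(1-\varepsilon)^b<1$, there are $b$ translates that together separate all pairs of points. An automorphism of $\dev(E)$ is determined by the images of these translates. So there are at most $v^b$ automorphisms.

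Let $\varphi\colon\dev(E')\to\dev(E)$ be an isomorphism. After composing with a translation, we may assume that $\varphi(0)=0$. Fix a basis $w_1,\ldots,w_d$ of $G$. The maps $\sigma_i(x)=\varphi(\varphi^{-1}(x)+w_i)$ are automorphisms of $\dev(E)$. They determine $\varphi$, because
\[
\varphi(c_1w_1+\cdots+c_dw_d)=\sigma_1^{c_1}\cdots\sigma_d^{c_d}(0).
\]
There are thus at most $v^{bd}$ possibilities for $\varphi$. Finally, $E'=\varphi^{-1}(E+z)$ for one of the $v$ elements $z$ of $G$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Fg} and Lemma~\ref{lem:any}, there are at least $2^{(q^m-1)/2}$ sets $E=F_g^{-1}(D)$, and all of them satisfy (i) or (ii) as appropriate.

Put $\delta=\min_{a\ne0}|\psi(aD)+\rho|$. This is positive, since $\psi(aD)$ is an algebraic integer and $\rho$ is a rational number strictly between $0$ and $1$. By \eqref{eq:transfer}, once $m$ is large we have $|\psi_y(E)|\ge\delta q^m/2$ for all $y\ne0$. Let $v=q^n$ and $w\ne0$. Parseval's identity and the equality $\sum_y|1-\psi_y(w)|^2=2v$ give
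\[
|E\triangle(E+w)|=\frac1v\sum_{y\ne0}|\psi_y(E)|^2\,|1-\psi_y(w)|^2\ge\frac{\delta^2}{2q}\,v.
\]
So Lemma~\ref{lem:iso} applies with an $\varepsilon$ that does not depend on $m$. Each isomorphism class therefore contains at most $2^{O(m^3)}$ of our sets.
\end{proof}

For skew Hadamard difference sets the bound can be made explicit and uniform in $p$.

\begin{corollary}\label{cor:shds}
Let $p\equiv3\pmod4$ be a prime, $n=2m+1\ge3$ and $v=p^n$. Then $\Z_p^n$ contains at least
\[
\binom{p}{(p+1)/2}^{(p^m-1)/(p-1)}\,v^{-1-n\lceil4\ln v\rceil}
\]
skew Hadamard difference sets whose designs are pairwise non-isomorphic. This number is at least $2^{(1/2-o(1))\sqrt{v/p}}$ as $v\to\infty$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:Fg} to the Paley difference set in $\F_p$, for which $N=2$ and $e=(p-1)/2$. Every skew Hadamard difference set $E$ satisfies $|E\triangle(E+w)|=(v+1)/2$ for $w\ne0$, so Lemma~\ref{lem:iso} applies with $\varepsilon=1/2$. For the last statement, the first factor is at least $2^{(p^m-1)/2}$, where $p^m=\sqrt{v/p}\ge v^{1/3}$, and the second factor is $2^{-O(\log^3v)}$.
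\end{proof}

\section{Concluding remarks}

A single lifting map serves all subsets of $\F_q^\ast$ at once, so it also lifts association schemes. Let $D_1,\ldots,D_h$ be symmetric sets that partition the nonzero elements of an abelian group. Their Cayley graphs form an association scheme if and only if the nontrivial characters take exactly $h$ distinct vectors of values on $(D_1,\ldots,D_h)$; see \cite{BM}. By \eqref{eq:transfer} and the surjectivity of $F^\ast$, this number of vectors is the same for a partition of $\F_q^\ast$ and for its preimage under $F$. Hence every symmetric translation scheme on $\F_q$ lifts to one on $\F_q^n$, and the fusion schemes of the two correspond bijectively.

Apply this to the $N$ cyclotomic classes of an example in Table~\ref{tab:seeds}. For every odd $n\ge3$ we obtain a primitive $N$-class scheme on $p^{fn}$ points in which every nontrivial relation is strongly regular. It is pseudocyclic, because the fibres of $F^\ast$ have equal size. It is not amorphic, because all relations of an amorphic scheme with at least three classes have Latin square or negative Latin square type (see \cite{DM}). These schemes are counterexamples to A.~V.~Ivanov's conjecture that a scheme whose nontrivial relations are all strongly regular is amorphic. They extend those of \cite{IM} and \cite[Section 4]{FMX} to all odd degrees.

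\end{document}
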